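# Least-squares space-time boundary elements for the wave equation in two and three dimensions: stability, optimal order and adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoonhout, Löscher, Steinbach and Urzúa-Torres analysed a least-squares boundary element method for the retarded single layer equation in one space dimension, and expected the theory to extend to higher dimensions. We show that their discretization is not uniformly stable in dimension two. We then give a theory for every Lipschitz boundary in dimensions two and three, every polynomial degree, and every shape-regular space-time mesh. Least-squares collocation at near-linearly many explicitly distributed random points is stable and quasi-optimal. A random refinement that increases the expected number of cells by a constant factor gives the optimal convergence order, up to a logarithm. A deterministic adaptive algorithm converges for all $L^2$ data and is instance optimal in the number of cells, up to logarithms.

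## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Put $\Gamma=\partial\Omega$ and $\Sigma=\Gamma\times(0,T)$. The fundamental solution of the wave equation is

$$G(x,t)=\frac{1_{t>|x|}}{2\pi\sqrt{t^2-|x|^2}}\quad(d=2),\qquad G(x,t)=\frac{\delta(t-|x|)}{4\pi|x|}\quad(d=3).$$

Let $Sw=G*(w\,dS\,dt)$ be the single layer potential and $Vw=(Sw)|_\Sigma$. Then $u=Sw$ solves the interior and exterior Dirichlet problems with datum $g$ and zero initial values if

$$Vw=g.\tag{1}$$

The problem is to discretize (1) on unstructured, locally refined meshes of $\Sigma$ with the guarantees known for elliptic equations: stability, optimal order, and optimal adaptivity.

### Previous results

**Dimension one.** Here $V$ is an isomorphism from $H^{-1}(\Sigma)$ onto $L^2(\Sigma)$; see [1, 26, 13]. The paper [13] minimizes the $L^2$ residual and proves discrete stability when the test mesh divides each trial cell into $m>2$ parts. It assumes a mesh condition and, for its error estimator, saturation. The recent paper [14] also treats meshes without that condition, still for $d=1$.

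**Dimensions two and three.**

- The Galerkin form of Bamberger and Ha Duong [3] is coercive in one norm and continuous in a stronger one. The general error estimates lose powers of the mesh size because of this *norm gap*; see [15].
- Steinbach and Urzúa-Torres [25] close the gap for the continuous problem, in operator-dependent trace spaces. Pölz and Schanz [21] compute on unstructured meshes.
- Convolution quadrature [18] has a complete theory, on product meshes.
- Davies and Duncan [9] analyse collocation by Fourier methods for uniform meshes on a plane. Oversampled collocation has been analysed for time-independent equations [19].
- The a posteriori estimates of [12] lose time derivatives between the upper and lower bounds. Dahmen [7] gives conditions for rate optimality of adaptive least-squares finite elements for differential operators, including the wave operator.

I know of no stability theorem for collocation of (1) on general boundaries. Nor do I know an estimate without algebraic loss on general space-time meshes, or a convergence rate for an adaptive space-time method for (1). This paper proves all three.

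### The idea

For $d\ge2$, waves from many cells can add coherently along the boundary, and this makes $V:H^{-1}\to L^2$ unbounded. On a *single* cell, however, $V$ has order $-1$ up to a logarithm (Lemma 3). Random sampling and greedy selection need an upper bound only for single cells, together with a global lower bound. They therefore avoid the norm gap.

## 2. Setting and results

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Sigma)$. By Schur's test, $V$ is bounded on $L^2(\Sigma)$. Let $H^1_{,0}$ consist of the functions in $H^1(\Sigma)$ that vanish at $t=T$, with

$$\|\psi\|_1^2=\|\partial_t\psi\|^2+\|\nabla_\Gamma\psi\|^2 .$$

Its dual is $H^{-1}$, with norm $\|\cdot\|_{-1}$. This is the norm used in [13].

We say that $w\in H^{-1}$ solves (1) if some $v_n\in L^2(\Sigma)$ satisfy $v_n\to w$ in $H^{-1}$ and $Vv_n\to g$ in $L^2(\Sigma)$.

**Proposition 1.** For each $g\in L^2(\Sigma)$, equation (1) has exactly one solution $w$, and $w$ determines $g$. With $u=\lim Sv_n$, every $v\in L^2(\Sigma)$ satisfies

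$$\|w-v\|_{-1}+\|u-Sv\|_{L^2(\mathbb R^d\times(0,T))}\le C_\Gamma(1+T)\,\|g-Vv\|.\tag{2}$$

This is a Lipschitz version of the classical hidden regularity theorem [17]. It shows that the residual is a reliable error estimator without any saturation assumption. Each residual bound below therefore also bounds the errors in the density and in the wave field.

### Meshes

A reference cell $\hat K\subset\mathbb R^d$ is an open cube, Kuhn simplex or triangular prism of diameter one. Each is tiled by $2^d$ half-size copies of itself. A *cell* is a relatively open set $K=F_K(\hat K)\subset\Sigma$, where

$$\kappa^{-1}h_K|a-b|\le |F_K(a)-F_K(b)|\le h_K|a-b|\qquad(a,b\in\hat K).$$

*Splitting* $K$ produces $2^d$ children, of size $h_K/2$ and with the same $\kappa$.

A *mesh* $\mathcal T$ is a finite family of disjoint cells covering $\Sigma$ up to a null set. Hanging nodes and arbitrary size ratios between neighbours are allowed.

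Fix $p\ge0$. Let $P(K)$ be the space of functions $v$ that vanish outside $K$ and for which $v\circ F_K$ is a polynomial of degree at most $p$. Put

$$X(\mathcal T)=\bigoplus_{K\in\mathcal T}P(K),\qquad E(\mathcal T)=\min_{v\in X(\mathcal T)}\|g-Vv\|,\qquad \ell_K=\log^{4-d}(e+1/h_K).$$

Unless stated otherwise, constants $c,C>0$ depend only on $\Gamma,T,\kappa,p$. Throughout, $0<\delta<1$.

### Stable collocation

Choose a point $(x_K,t_K)\in K$. For $(x,t)\in\Sigma$ put $R=|x-x_K|$, $\tau=t-t_K-R$ and $h=h_K$. Define

$$\rho_K(x,t)=\frac{1_{|\tau|\le2h}}{h(h+R)^2}\quad(d=3),\qquad 
\rho_K(x,t)=\frac{1_{\tau\ge-2h}}{(h+|\tau|)(h+R+|\tau|)}\quad(d=2).$$

This weight is concentrated near the forward light cone of $K$. Let $\rho=\sum_{K\in\mathcal T}\rho_K$ and $Z=\int_\Sigma\rho$. Draw $z_1,\dots,z_M\in\Sigma$ independently with density $\rho/Z$, and set

$$\|f\|_M^2=\frac ZM\sum_{i=1}^M\frac{|f(z_i)|^2}{\rho(z_i)},\qquad 
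w_M=\operatorname*{argmin}_{v\in X(\mathcal T)}\|g-Vv\|_M .$$

The method needs only point values of $g$ and of the potentials of basis functions.

**Theorem A.** Let $\mathcal T$ be any mesh with $N$ cells, and let

$$M\ge C\log(2N/\delta)\sum_{K\in\mathcal T}\ell_K .$$

There is an event $\mathcal A$ of probability at least $1-\delta$ on which

$$\tfrac12\|Vv\|^2\le\|Vv\|_M^2\le2\|Vv\|^2\qquad\text{for all }v\in X(\mathcal T).\tag{3}$$

In particular, on $\mathcal A$ we have $\|Vv\|_M\ge c\|v\|_{-1}$, and $w_M$ is unique. For every $g\in L^2(\Sigma)$,

$$\mathbb E\big[1_{\mathcal A}\|g-Vw_M\|^2\big]\le3E(\mathcal T)^2 .$$

### Optimal order

Define $|w|_{k,K}^2=h_K^{d-2k}|w\circ F_K|_{H^k(\hat K)}^2$, using the rotation-invariant Sobolev–Slobodeckij seminorm. For affine cells this is equivalent to the usual seminorm on $K$.

Fix $k\in(d/2-1,\,p+1]$ and $\gamma\in(2^{d-2k-2},1)$. The value $\gamma=2/3$ works for all $k\ge1$. Apply the following rule independently to every cell of $\mathcal T$.

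> Split the cell. With probability $1-\gamma$, stop. Otherwise choose one of its children uniformly at random and apply the rule to that child.

Call the resulting mesh $\widetilde{\mathcal T}$. The rule does not use the data or the operator.

**Theorem B.** Let $\mathcal T$ be any mesh with $N$ cells, and put $\ell=\max_{K\in\mathcal T}\ell_K$. Then

$$\mathbb E\,\#\widetilde{\mathcal T}\le CN,\qquad \mathbb E\sum_{K\in\widetilde{\mathcal T}}\ell_K\le C\sum_{K\in\mathcal T}\ell_K.$$

With probability at least $1-\delta$, the following holds simultaneously for all $w\in L^2(\Sigma)$ and $g=Vw$:

$$E(\widetilde{\mathcal T})^2\le C\,\ell\,\log(2N/\delta)\sum_{K\in\mathcal T}h_K^{2k+2}|w|_{k,K}^2 .\tag{4}$$

The constants also depend on $k$ and $\gamma$.

Up to logarithms, (4) is the estimate that holds for an elliptic operator of order $-1$.

For example, let $d=3$, let $\mathcal T$ be quasi-uniform of size $h\le1/2$, and let $w$ be piecewise $H^{p+1}$. Apply Theorem A on $\widetilde{\mathcal T}$ and use Markov's inequality. With any fixed probability below one, the method has

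$$O(h^{-3})\ \text{unknowns},\qquad O(h^{-3}|\log h|^2)\ \text{points},\qquad \text{error } O(h^{p+2}|\log h|).$$

Here $h^{p+2}$ is the best-approximation order in $H^{-1}$.

### Adaptivity

Fix a mesh $\mathcal T_0$ and $\theta\in(0,1]$. A *refinement* is a mesh obtained from $\mathcal T_0$ by splitting. Its *depth* is the largest generation of its cells. Step $n$ of the algorithm is as follows.

1. **Solve.** Let $w_n$ minimize $\|g-Vv\|$ over $X(\mathcal T_n)$. Put $r_n=g-Vw_n$, and stop if $r_n=0$.
2. **Estimate.** For a cell $K$ lying $j(K)\ge1$ generations below a cell of $\mathcal T_n$, put
$$\eta_n(K)^2=\frac1{j(K)}\max_{0\ne v\in P(K)}\frac{(r_n,Vv)^2}{\|Vv\|^2},\qquad \bar\eta_n=\max_K\eta_n(K).$$
3. **Mark.** Choose $K$ with $\eta_n(K)\ge\theta\bar\eta_n$.
4. **Refine.** Perform the $j(K)$ splits that make $K$ a cell of $\mathcal T_{n+1}$.

The maximum exists because $\eta_n(K)^2\le\|r_n\|^2/j(K)$. The indicators are normalized local moments of $V^*r_n$, the residual of the normal equation. Write $N_n=\#\mathcal T_n$.

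**Theorem C.** Let $g\in L^2(\Sigma)$. The constants below also depend on $\mathcal T_0$ and $\theta$.

**(a) Convergence.** Either the algorithm stops with the exact solution, or $\|r_n\|\to0$.

**(b) Instance optimality.** Suppose some refinement $\mathcal T^*$ with $N$ cells and depth at most $L$, where $L\ge1$, has $E(\mathcal T^*)\le\varepsilon$. Then the first $n$ with $\|r_n\|\le2\varepsilon$ satisfies

$$N_n\le C\,N\,L^{5-d}\log(2+\|g\|/\varepsilon).$$

**(c) Optimal rates in the Sobolev norm.** Let $s>1/2$. Suppose that for every $N\ge2$ there is a refinement $\mathcal T$, with at most $BN$ cells and depth at most $B\log N$, such that

$$\min_{v\in X(\mathcal T)}\|w-v\|_{-1}\le BN^{-s}.$$

Then, with $C$ also depending on $B$, $s$ and $\|g\|$,

$$\|w-w_n\|_{-1}+\|r_n\|\le C\left(\frac{\log^{5-d}(2N_n)}{N_n}\right)^{s}.$$

The hypothesis in (c) involves only the weak norm $\|\cdot\|_{-1}$. The conclusion gives the same rate, up to logarithms, in the stronger residual norm.

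### Failure of the direct extension

The method of [13] minimizes $\|Q_m(g-Vv)\|$ over piecewise constants $v$. Here $Q_m$ is the $L^2$ projection onto piecewise constants on the mesh obtained by dividing each cell into $m$ equal parts in each direction.

**Theorem D.** Let $d=2$, $\Omega=(-3,3)\times(0,6)$, $T=1$ and $p=0$. Then $V$ is unbounded from $H^{-1}$ to $L^2(\Sigma)$. For every fixed $m\ge1$ there is a sequence of uniform product meshes, with $\Delta t/\Delta x\to1$, along which

$$\inf_{0\ne v\in X(\mathcal T)}\frac{\|Q_mVv\|}{\|v\|_{-1}}\longrightarrow0 .$$

## 3. Three basic estimates

### Proof of Proposition 1

We use three published facts about a bounded Lipschitz domain $U$.

- If $u\in H^1(U)$, $\Delta u\in L^2(U)$ and $u|_{\partial U}\in H^1(\partial U)$, then $\partial_\nu u\in L^2(\partial U)$. This is Nečas' theorem [20, Theorem 4.24].
- Smooth functions are dense among such $u$, in the norm formed from these four quantities [6]. Hence Rellich's identity holds for them; see also [24].
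- The single layer operator of $1-\Delta$ is bounded from $L^2(\partial U)$ to $H^1(\partial U)$ [5].

For the exterior domain, we apply the first two facts after intersecting with a large ball.

*Step 1: a Rellich estimate.* Let $\psi\in H^1(\Sigma)$ vanish at $t=0$, and let $f\in C_c^\infty(\mathbb R^d\times(0,T))$. Extend $\psi$ by even reflection about $T$, and then by zero. Hats denote Laplace transforms.

For $\sigma=\operatorname{Re}s>0$, let $u\in H^1(\mathbb R^d)$ have trace $\phi=\hat\psi(s)$ and solve $s^2u-\Delta u=\hat f(s)$ off $\Gamma$. By Lax–Milgram, $u$ exists, is unique, and is holomorphic in $s$.

Let $U$ be either side of $\Gamma$, with outer normal $\nu$. Using $L^2$ norms, put

$$A=\|\nabla_\Gamma\phi\|_\Gamma+|s|\|\phi\|_\Gamma+\|\hat f\|_{\mathbb R^d},\qquad 
\mathcal N=\|\partial_\nu u\|_\Gamma,\qquad 
\mathcal E=\|\nabla u\|_U^2+|s|^2\|u\|_U^2 .$$

Choose a real field $\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $\zeta\cdot\nu\ge1$ almost everywhere on $\Gamma$. Integrating the divergence of $2\operatorname{Re}((\zeta\cdot\nabla\bar u)\nabla u)-\zeta|\nabla u|^2$ gives

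$$\int_\Gamma\Big[(\zeta\cdot\nu)\big(|\partial_\nu u|^2-|\nabla_\Gamma\phi|^2\big)+2\operatorname{Re}\big(\partial_\nu u\;\zeta\cdot\nabla_\Gamma\bar\phi\big)\Big]
=2\operatorname{Re}\int_U\Delta u\;\zeta\cdot\nabla\bar u+O(\|\nabla u\|_U^2).$$

Insert $\Delta u=s^2u-\hat f$ and

$$2\operatorname{Re}(s^2u\,\zeta\cdot\nabla\bar u)=\operatorname{Re}(s^2)\,\zeta\cdot\nabla|u|^2-2\operatorname{Im}(s^2)\operatorname{Im}(u\,\zeta\cdot\nabla\bar u).$$

Integrate the first term by parts and use $|\operatorname{Im}s^2|\le2\sigma|s|$. This yields

$$\mathcal N^2\le C_\Gamma\big(A^2+(1+\sigma)\mathcal E\big).$$

Green's identity, multiplied by $\bar s$, has real part

$$\sigma\mathcal E=\operatorname{Re}\Big[\bar s\int_\Gamma\partial_\nu u\,\bar\phi+\bar s\int_U\hat f\bar u\Big]\le A\mathcal N+A\mathcal E^{1/2}.$$

Hence $\mathcal E\le2A\mathcal N/\sigma+A^2/\sigma^2$. Combining the two bounds gives

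$$\mathcal N\le C_\Gamma(1+1/\sigma)A.\tag{5}$$

*Step 2: return to the time domain.* Let $\hat q(s)$ be the sum of the two outer normal derivatives of $u$. Then $(s^2-\Delta)u=\hat f+\hat q\,dS$ in $\mathbb R^d$.

The function $\hat q$ is holomorphic with values in $H^{-1/2}(\Gamma)$ and locally bounded in $L^2(\Gamma)$. It is therefore holomorphic with values in $L^2(\Gamma)$. Apply (5) and the Paley–Wiener theorem on $\sigma>1/T$. We obtain a causal function $q$ with

$$Vq=\psi-(G*f)|_\Sigma,\qquad \|q\|\le C_\Gamma(1+T)\big(\|\psi\|_1+\|f\|_{L^2}\big).$$

Taking $f=0$ shows that $V$ has dense range in $L^2(\Sigma)$.

Reversing time gives the same solvability statement for $V^*q=\psi-S^*f$ with $\psi\in H^1_{,0}$. For $v\in L^2(\Sigma)$ we then have $(v,\psi)-\langle Sv,f\rangle=(Vv,q)$. Taking suprema over $\psi$ and $f$ gives

$$\|v\|_{-1}+\|Sv\|_{L^2(\mathbb R^d\times(0,T))}\le C_\Gamma(1+T)\|Vv\|.\tag{6}$$

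Dense range and (6) imply existence, uniqueness and (2).

*Step 3: $w$ determines $g$.* The resolvent identity gives

$$\hat S(s)-\hat S(1)=(1-s^2)(s^2-\Delta)^{-1}\hat S(1).$$

The right side maps $L^2(\Gamma)$ to $H^3(\mathbb R^d)$, with a norm polynomially bounded on $\operatorname{Re}s=1$. By the third fact above, $\hat V(s):L^2(\Gamma)\to H^1(\Gamma)$ is polynomially bounded there. After time reversal, it follows that $V^*q\in H^1_{,0}$ for all $q\in C_c^\infty((0,T);L^2(\Gamma))$.

For such $q$ we have $(g,q)=\lim(v_n,V^*q)=\langle w,V^*q\rangle$. These $q$ are dense, so $w$ determines $g$. ∎

**Lemma 2.** For every mesh and every $v\in X(\mathcal T)$,

$$\sum_{K\in\mathcal T}h_K^2\|v\|_{L^2(K)}^2\le C\|v\|_{-1}^2 .$$

*Proof.* We use bubble functions, as in [13]. On $K$ put $b_K=\operatorname{dist}(F_K^{-1}(\cdot),\partial\hat K)$, and extend it by zero. Let $\psi=\sum_Kh_K^2b_Kv$. This function is Lipschitz and vanishes on all cell boundaries, so $\psi\in H^1_{,0}$.

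Let $A$ be the sum in the statement. Equivalence of norms for polynomials on $\hat K$ gives $(v,\psi)\ge cA$ and $\|\psi\|_1^2\le CA$. The claim follows. ∎

**Lemma 3 (one cell).** For every cell $K$ and every $v\in P(K)$,

$$|Vv(z)|^2\le Ch_K^2\|v\|^2\rho_K(z)\quad(z\in\Sigma),\qquad \int_\Sigma\rho_K\le C\ell_K .$$

Consequently,

$$\|Vv\|^2\le C\ell_Kh_K^2\|v\|^2.\tag{7}$$

*Proof.* Write $h=h_K$. Since $G\ge0$ and $\|v\|_\infty\le Ch^{-d/2}\|v\|$, the pointwise bound follows from

$$(V1_K)^2\le Ch^{d+2}\rho_K.\tag{8}$$

We use only that $\Gamma\cap B(x,r)$ has measure at most $Cr^{d-1}$.

Fix $z=(x,t)$. For $(y,t')\in K$ put $a=|x-y|$ and $b=t-t'-a$. Then $|a-R|\le h$ and $|b-\tau|\le2h$.

*Case $d=3$.* Only $b=0$ contributes. Hence

$$V1_K(z)\le1_{|\tau|\le2h}\int_{\Gamma\cap B(x_K,h)}\frac{dS_y}{4\pi|x-y|}\le C\,1_{|\tau|\le2h}\,\frac{h^2}{h+R}.$$

This is (8). Summing over dyadic annuli gives

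$$\int_\Sigma\rho_K\le4\int_\Gamma(h+R)^{-2}\,dS\le C\log(e+1/h).$$

*Case $d=2$.* The kernel is $(2\pi)^{-1}b^{-1/2}(b+2a)^{-1/2}$ for $b>0$. Thus $V1_K(z)=0$ if $\tau<-2h$. Moreover,

$$\int_{b>0,\ |b-\tau|\le2h}b^{-1/2}\,db\le Ch(h+|\tau|)^{-1/2}.$$

If $R+|\tau|\ge6h$, then $b+2a\ge R+|\tau|-3h\ge c(h+R+|\tau|)$. Integration in $y$ contributes a factor $Ch$, which gives (8).

If $R+|\tau|<6h$, use $(b+2a)^{-1/2}\le a^{-1/2}$. The integrals in $b$ and in $y$ are each at most $Ch^{1/2}$. So $V1_K(z)\le Ch$, which again gives (8). Finally,

$$\int_\Sigma\rho_K\le\int_\Gamma\frac{dS}{h+R}\int_{|\tau|\le T+\operatorname{diam}\Gamma}\frac{d\tau}{h+|\tau|}\le C\log^2(e+1/h).\qquad∎$$

We also use the following case of Tropp's theorem [27, Theorem 1.1].

**Matrix Chernoff inequality.** Let $Y_i$ be finitely many independent positive semidefinite $D\times D$ random matrices, with $\|Y_i\|\le b$ and $\sum_i\mathbb EY_i=I$. Then $\frac12I\preceq\sum_iY_i\preceq2I$ with probability at least $1-2De^{-1/(8b)}$.

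## 4. Proof of Theorem A

The sampling argument is that of Cohen and Migliorati [4]. Their optimal density requires an orthonormal basis of $VX(\mathcal T)$, and hence the Gram matrix that we want to avoid computing. The explicit bound (9) replaces it.

Write $v=\sum_Kv1_K$. Lemma 3, Cauchy–Schwarz, Lemma 2 and (6) give

$$|Vv(z)|^2\le C\rho(z)\sum_Kh_K^2\|v\|_{L^2(K)}^2\le C\rho(z)\|Vv\|^2\qquad(v\in X(\mathcal T)).\tag{9}$$

Let $u_1,\dots,u_D$ be an orthonormal basis of $VX(\mathcal T)$, where $D\le CN$, and put $\mathbf u=(u_1,\dots,u_D)^\top$. Taking the supremum over $\|Vv\|=1$ in (9) gives $|\mathbf u(z)|^2\le C\rho(z)$. Also $\rho>0$ almost everywhere, because $\rho_K>0$ on $K$.

The matrices

$$Y_i=\frac{Z}{M\rho(z_i)}\mathbf u(z_i)\mathbf u(z_i)^\top$$

satisfy $\sum_i\mathbb EY_i=I$ and $\|Y_i\|\le CZ/M$. By Lemma 3, $Z\le C\sum_K\ell_K$. The Chernoff inequality now gives (3).

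Let $w_{\mathcal T}$ attain $E(\mathcal T)$ and put $r=g-Vw_{\mathcal T}$. Then $r\perp VX(\mathcal T)$ in $L^2(\Sigma)$. The function $V(w_M-w_{\mathcal T})$ is the orthogonal projection of $r$ onto $VX(\mathcal T)$ for the discrete inner product. Therefore, on $\mathcal A$,

$$\|g-Vw_M\|^2=\|r\|^2+\|V(w_M-w_{\mathcal T})\|^2\le\|r\|^2+2\|r\|_M^2 .$$

Since $\mathbb E\|r\|_M^2=\|r\|^2$, the theorem follows. ∎

## 5. Proof of Theorem B

Operator sampling of the kind used below appears in [2, 16]. Random truncation of a multilevel expansion appears in [22].

Let $\mathcal D_j$ be the set of descendants of generation $j$ of the cells of $\mathcal T$, with $\mathcal D_0=\mathcal T$. A given $K'\in\mathcal D_j$ is the last cell split inside its ancestor $K\in\mathcal T$ with probability

$$\pi_{K'}=(1-\gamma)(\gamma2^{-d})^j .$$

In that case $K$ is replaced by at most $2^d(j+1)$ cells, each with logarithmic weight at most $C(j+1)^2\ell_K$. The geometric distribution has finite moments, so both expectation bounds follow.

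*Step 1: a multilevel expansion.* Choose $\beta$ with $2^d/\gamma<\beta<2^{2k+2}$. For $K'\in\mathcal D_j$, let $W_{K'}$ be the sum of the spaces $P(K'')$ over the children $K''$ of $K'$, with the $L^2$ norm. Define

$$B_{K'}:W_{K'}\to L^2(\Sigma),\qquad B_{K'}v=\beta^{-j/2}h_{K'}^{-1}Vv .$$

By (7), $\|B_{K'}\|^2\le C\beta^{-j}(j+1)^2\ell$. Since $\beta>2^d/\gamma$, this gives

$$\|B_{K'}\|^2\le b_0\,\pi_{K'},\qquad b_0=C\ell.\tag{10}$$

Let $\Pi_j$ be the $L^2$ projection onto $X(\mathcal D_j)$. For $w\in L^2(\Sigma)$ and $K'\in\mathcal D_j$, put

$$c_{K'}=\beta^{j/2}h_{K'}\,1_{K'}(\Pi_{j+1}-\Pi_j)w\in W_{K'} .$$

Since $\Pi_jw\to w$ in $L^2(\Sigma)$,

$$V(w-\Pi_0w)=\sum_{j\ge0}\sum_{K'\in\mathcal D_j}B_{K'}c_{K'}.\tag{11}$$

The Bramble–Hilbert lemma, which also holds for fractional $k$ [11], gives

$$\|(\Pi_{j+1}-\Pi_j)w\|_{L^2(K')}\le\|w-\Pi_jw\|_{L^2(K')}\le Ch_{K'}^k|w|_{k,K'}.$$

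The sum of $|w|_{k,K'}^2$ over the descendants of $K$ in one generation is at most $|w|_{k,K}^2$. Hence

$$\sum_{j,K'}\|c_{K'}\|^2\le C\sum_{j\ge0}\big(\beta2^{-2k-2}\big)^j\sum_{K\in\mathcal T}h_K^{2k+2}|w|_{k,K}^2\le C\sum_{K\in\mathcal T}h_K^{2k+2}|w|_{k,K}^2.\tag{12}$$

*Step 2: an event independent of $w$.* Put $J=\lceil\log N/\log(1/\gamma)\rceil$. By (10),

$$\sum_{j>J}\sum_{K'\in\mathcal D_j}\|B_{K'}\|^2\le b_0N\gamma^{J+1}\le b_0.\tag{13}$$

Let

$$\mathsf A=\sum_{j\le J}\sum_{K'\in\mathcal D_j}B_{K'}B_{K'}^* .$$

Its range $\mathcal H$ has dimension $D\le CN2^{dJ}\le(2N)^C$.

For $K\in\mathcal T$, let $K'$ be the last cell split inside $K$. Put $Y_K=\pi_{K'}^{-1}B_{K'}B_{K'}^*$ if the generation of $K'$ is at most $J$, and $Y_K=0$ otherwise. The $Y_K$ are independent, $\|Y_K\|\le b_0$, and $\sum_K\mathbb EY_K=\mathsf A$.

Set $\mu=8b_0\log(2D/\delta)$. Apply the Chernoff inequality on $\mathcal H$ to the operators

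$$(\mathsf A+\mu)^{-1/2}Y_K(\mathsf A+\mu)^{-1/2},$$

together with $\lceil\mu/b_0\rceil$ equal deterministic operators whose sum is $\mu(\mathsf A+\mu)^{-1}$. Each has norm at most $b_0/\mu$, and their expectations sum to $I$. With probability at least $1-\delta$ we obtain $\sum_KY_K+\mu\succeq\frac12(\mathsf A+\mu)$, that is,

$$\mathsf A\preceq2\sum_KY_K+\mu I.\tag{14}$$

Both $\mathsf A$ and the $Y_K$ vanish on $\mathcal H^\perp$, so (14) holds on all of $L^2(\Sigma)$.

*Step 3: the residual.* Assume (14). Let $r$ be the least-squares residual for $g=Vw$ on $\widetilde{\mathcal T}$.

If $K'$ is a last split cell, then $W_{K'}\subset X(\widetilde{\mathcal T})$, so $B_{K'}^*r=0$. Thus $Y_Kr=0$ for all $K$. Now (13) and (14) give

$$\sum_{j,K'}\|B_{K'}^*r\|^2\le(\mu+b_0)\|r\|^2 .$$

Since $\Pi_0w\in X(\widetilde{\mathcal T})$, orthogonality and (11) give

$$\|r\|^2=(r,V(w-\Pi_0w))=\sum_{j,K'}(B_{K'}^*r,c_{K'})\le(\mu+b_0)^{1/2}\,\|r\|\Big(\sum_{j,K'}\|c_{K'}\|^2\Big)^{1/2}.$$

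Finally, $\mu+b_0\le C\ell\log(2N/\delta)$. Together with (12), this proves (4). ∎

## 6. Proof of Theorem C

Part (b) adapts the analysis of forward selection in [23, 8] to meshes. Part (c) uses an $\ell^1$ bound for the tail of an expansion, as in the theory of greedy approximation [10].

*Progress in one step.* For the marked cell $K$, the space $X(\mathcal T_{n+1})$ contains $X(\mathcal T_n)+P(K)$. Also $N_{n+1}-N_n=(2^d-1)j(K)$. Hence

$$\|r_n\|^2-\|r_{n+1}\|^2\ge j(K)\eta_n(K)^2\ge2^{-d}\theta^2\,\bar\eta_n^2\,(N_{n+1}-N_n).\tag{15}$$

*Comparison with another mesh.* Let $\mathcal T^*$ be a refinement with at most $N$ cells and depth at most $L$, where $L\ge1$. We claim that

$$|(r_n,Vv)|\le C\bar\eta_n\,(NL^{5-d})^{1/2}\,\|v\|_{-1}\qquad\text{for all }v\in X(\mathcal T_n)+X(\mathcal T^*).\tag{16}$$

Any two cells of the refinement tree are nested or disjoint. So $X(\mathcal T_n)+X(\mathcal T^*)=X(\mathcal O)$, where the overlay $\mathcal O$ takes the finer cell at each point.

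Write $v=\sum_{K\in\mathcal O}v1_K$. The cells of $\mathcal T_n$ contribute nothing to $(r_n,Vv)$, by orthogonality. Every other cell of $\mathcal O$ belongs to $\mathcal T^*$ and satisfies $1\le j(K)\le L$ and $\ell_K\le CL^{4-d}$. For such a cell, (7) gives

$$|(r_n,V(v1_K))|\le\bar\eta_n\,j(K)^{1/2}\|V(v1_K)\|\le C\bar\eta_nL^{(5-d)/2}h_K\|v\|_{L^2(K)}.$$

There are at most $N$ such cells. Cauchy–Schwarz and Lemma 2 on $\mathcal O$ prove (16).

*Proof of (b).* Suppose $\|r_n\|>2\varepsilon$. Let $w_{\mathcal O}$ be the least-squares solution on the overlay, and put $v=w_{\mathcal O}-w_n$. Orthogonality gives

$$(r_n,Vv)=\|Vv\|^2=\|r_n\|^2-E(\mathcal O)^2\ge\tfrac34\|r_n\|^2 .$$

By (16) and (6), $\|r_n\|^2\le CNL^{5-d}\bar\eta_n^2$. Then (15) gives

$$N_{n+1}-N_n\le CNL^{5-d}\left(1-\frac{\|r_{n+1}\|^2}{\|r_n\|^2}\right).$$

The bracket is at most $1$, and also at most $\log(\|r_n\|^2/\|r_{n+1}\|^2)$.

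Use the logarithmic bound for all steps with $\|r_{n+1}\|>2\varepsilon$. The sum telescopes, so these steps add at most $CNL^{5-d}\log(2+\|g\|/\varepsilon)$ cells. In particular, there are finitely many of them. Use the bound $1$ for the next step. Since $N_0\le N$, this proves (b).

*Proof of (a).* The operator $V$ is bounded on $L^2(\Sigma)$ and has dense range. So $E(\mathcal T^*)\to0$ under uniform refinement. Apply (b) and the monotonicity of $\|r_n\|$.

*Proof of (c).* For $i\ge1$, let $v_i$ be the assumed approximation with $N=2^i$. Put $d_i=v_{i+1}-v_i$ and $A_i=2^ii^{5-d}$.

The function $d_i$ is piecewise polynomial on a refinement with at most $C2^i$ cells and depth at most $Ci$. It satisfies $\|d_i\|_{-1}\le C2^{-si}$. The triangle inequality, (7), Cauchy–Schwarz and Lemma 2 give

$$\|Vd_i\|\le\sum_K\|V(d_i1_K)\|\le CA_i^{1/2}2^{-si}.\tag{17}$$

This is summable because $s>1/2$. Hence $Vv_i$ converges in $L^2(\Sigma)$. Since $v_i\to w$ in $H^{-1}$, Proposition 1 shows that the limit is $g$. Therefore, for every $i\ge1$,

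$$\|r_n\|^2=(r_n,V(v_i-w_n))+\sum_{l\ge i}(r_n,Vd_l).$$

By (2), $\|v_i-w_n\|_{-1}\le C(2^{-si}+\|r_n\|)$. Apply (16) to each term and use $\sum_{l\ge i}A_l^{1/2}2^{-sl}\le CA_i^{1/2}2^{-si}$. This gives

$$\|r_n\|^2\le C\bar\eta_nA_i^{1/2}\big(\|r_n\|+2^{-si}\big).\tag{18}$$

For $r_n\ne0$, let $i(n)$ be the least $i\ge1$ with $2^{-si}\le\|r_n\|$. Then $i(n)$ is nondecreasing in $n$, and $\|r_n\|\le C2^{-si(n)}$. For the steps with $i(n)=i$, estimates (18) and (15) give

$$N_{n+1}-N_n\le CA_i\,2^{2si}\big(\|r_n\|^2-\|r_{n+1}\|^2\big).$$

By telescoping, these steps add at most $CA_i$ cells in total. Thus

$$N_n\le N_0+C\sum_{i\le i(n)}A_i\le C\,2^{i(n)}\,i(n)^{5-d}.$$

It follows that $2^{i(n)}\ge cN_n/\log^{5-d}(2N_n)$. Combine this with $\|r_n\|\le C2^{-si(n)}$ and (2). ∎

**Remark.** The proof of (b) uses only indicators of cells of depth at most $L$. So (b) remains true when the search in the algorithm is restricted to such cells.

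## 7. Proof of Theorem D

We construct a piecewise constant wave with one high harmonic close to the light cone. The operator $V$ amplifies that harmonic, and after applying $Q_m$ it cancels the fundamental mode.

Complex densities are allowed, since one can pass to the real or imaginary part. Constants in this section may depend on $m$.

*Step 1: modulated waves.* Fix a real $\chi\in C_c^\infty((-1,1)\times(0,1))$ with $\|\chi\|=1$. View it as a function on the bottom side of the square.

By finite propagation speed, densities supported in $|x|\le1$ on this side do not affect the other sides before time $1$. On such densities, $V$ is convolution in $(x,t)\in\mathbb R^2$, with Fourier–Laplace symbol

$$\tfrac12(s+i\xi)^{-1/2}(s-i\xi)^{-1/2}.$$

All roots are principal. On $\operatorname{Re}s=1$ the symbol tends to zero at infinity. So $V$ is compact in $L^2$ on these densities.

For $H>0$, $\lambda\in[\frac12,1]$ and $\alpha\ne\pm\lambda\beta$, put

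$$e_{\alpha,\beta}=e^{2\pi i(\alpha t+\lambda\beta x)/H},\qquad 
\mathsf v(\alpha,\beta)=\frac1{4\pi}\prod_\pm\big(i(\alpha\pm\lambda\beta)\big)^{-1/2}.$$

The function $H^{-1}V(\chi e_{\alpha,\beta})$ equals $e^te_{\alpha,\beta}$ times the result of applying to $e^{-t}\chi$ the Fourier multiplier

$$\tfrac12\prod_\pm\big(H(1+i(\omega\pm\xi))+2\pi i(\alpha\pm\lambda\beta)\big)^{-1/2}.$$

This multiplier tends to $\mathsf v(\alpha,\beta)$ as $H\to0$. Its modulus is at most $|\mathsf v(\alpha,\beta)|(2+|\omega|+|\xi|)$, because $|Y|\le(2+|y|)\,|H(1+iy)+iY|$ for real $y,Y$. Hence

$$\|H^{-1}V(\chi e_{\alpha,\beta})\|\le C|\mathsf v(\alpha,\beta)|,\qquad 
\|H^{-1}V(\chi e_{\alpha,\beta})-\mathsf v(\alpha,\beta)\chi e_{\alpha,\beta}\|\to0.\tag{19}$$

Integration by parts in $t$ gives $\|\chi e_{1,\beta}\|_{-1}\le CH$. Since $|\mathsf v(1,\beta)|\to\infty$ as $\lambda\beta\to1$, the operator $V:H^{-1}\to L^2$ is unbounded.

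*Step 2: the discrete density.* Let $n$ be a large integer and $\lambda=1-1/n$. Take $\Delta t=H$ and $\Delta x=H/\lambda$, where $1/H$ is a multiple of $n$. These steps fit $\Sigma$ exactly.

For a number $\varepsilon\in(0,\frac12]$ to be chosen, define $a,b$ by

$$n(a-\lambda b)=m-\varepsilon,\qquad n(a+\lambda b)=m+\tfrac12 .$$

Both $a$ and $b$ are positive and comparable to $1/n$. Abbreviate $e^{jk}=e_{a+j,b+k}$ and $\mathsf v_{jk}=\mathsf v(a+j,b+k)$.

On each cell of the bottom side, let $f_H$ equal the value of $e^{00}$ at the lower left corner. Expanding the periodic function $f_H/e^{00}$ in a Fourier series gives

$$f_H=\sum_{j,k\in\mathbb Z}c_{jk}e^{jk},\qquad c_{jk}=c_{00}\frac{ab}{(a+j)(b+k)},\qquad \tfrac12\le|c_{00}|\le1 .$$

Let $v_H=\chi_Hf_H$, where $\chi_H$ is the cellwise mean of $\chi$. Then $v_H$ is piecewise constant.

The functions $(v_H-\chi f_H)/H$ are bounded in $L^2$ and have mean zero on each cell. They therefore tend weakly to zero as $H\to0$. By compactness,

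$$\|V(v_H-\chi f_H)\|=o(H).\tag{20}$$

Also $(v_H,\chi e^{00})\to c_{00}$ and $\limsup_{H\to0}H\|\chi e^{00}\|_1\le C/n$. Thus

$$\liminf_{H\to0}H^{-1}\|v_H\|_{-1}\ge cn.\tag{21}$$

*Step 3: cancellation.* Put $\Theta=ab/((a-m)(b-m))$, which is comparable to $n^{-2}$. Then $c_{-m,-m}=\Theta c_{00}$. Integration over a fine cell gives $Q_me^{-m,-m}=\Theta\,Q_me^{00}$.

For the mode $(0,0)$, both numbers $\alpha\pm\lambda\beta$ are positive and comparable to $1/n$. For the mode $(-m,-m)$, we have $\alpha-\lambda\beta=-\varepsilon/n$, while $\alpha+\lambda\beta$ is negative and of order one. Therefore

$$\mathsf v_{00}=-i|\mathsf v_{00}|,\quad |\mathsf v_{00}|\simeq n,\qquad 
\mathsf v_{-m,-m}=i|\mathsf v_{-m,-m}|,\quad |\mathsf v_{-m,-m}|\simeq(n/\varepsilon)^{1/2}.$$

For large $n$, the intermediate value theorem gives an $\varepsilon\simeq n^{-9}$ with $\mathsf v_{00}+\Theta^2\mathsf v_{-m,-m}=0$. Fix this $\varepsilon$.

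For bounded $F$ we have $Q_m(\chi F)=\chi Q_mF+O(H)$. So by (19), the combined contribution of these two modes to $H^{-1}Q_mV(\chi f_H)$ tends to zero.

*Step 4: the remaining modes.* For $(\alpha,\beta)=(a+j,b+k)$,

$$n(\alpha+\lambda\beta)\in\tfrac12+\mathbb Z,\qquad n(\alpha-\lambda\beta)=m+nj-(n-1)k-\varepsilon .$$

First suppose $m+nj-(n-1)k\ne0$ and $(j,k)\ne(0,0)$. Both numbers $|\alpha\pm\lambda\beta|$ are at least $1/(2n)$, and the larger is at least $c(|j|+|k|)$. Hence

$$|c_{jk}\mathsf v_{jk}|\le\frac{Cn^{1/2}}{(1+|j|)(1+|k|)(|j|+|k|)^{1/2}}.$$

These terms sum to at most $Cn^{1/2}$.

The other remaining modes are $(j,k)=(-m,-m)+l(n-1,n)$ with $l\ne0$. For them, $|c_{jk}|\le Cn^{-4}l^{-2}$ and $|\mathsf v_{jk}|\le C\varepsilon^{-1/2}\le Cn^{9/2}$. These terms also sum to at most $Cn^{1/2}$.

Combining these bounds with Step 3 and (19)–(21) gives

$$\limsup_{H\to0}\frac{\|Q_mVv_H\|}{\|v_H\|_{-1}}\le Cn^{-1/2}.$$

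Choose $H$ small enough for each $n$, and let $n\to\infty$. ∎

## 8. What is not proved

- Theorem C bounds the number of cells, not the number of operations. It uses exact least-squares solves, and a direct search to depth $L$ examines $O(2^{dL})$ indicators.
- The quasi-optimality in Theorem A is in the residual norm. Theorems B and C(c) connect that norm to standard approximation rates. All retarded potentials are assumed to be evaluated exactly.
- Theorem B needs $k>d/2-1$. In three dimensions this excludes strong edge singularities. Parts (a) and (b) of Theorem C need no regularity.
- Screens and strongly anisotropic cells are not covered, and the logarithmic factors are not claimed to be sharp.

## References

1. A. Aimi, M. Diligenti, C. Guardasoni, I. Mazzieri, S. Panizzi, An energy approach to space-time Galerkin BEM for wave propagation problems, *Int. J. Numer. Methods Eng.* 80 (2009).
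2. F. Bach, On the equivalence between kernel quadrature rules and random feature expansions, *J. Mach. Learn. Res.* 18 (2017).
3. A. Bamberger, T. Ha Duong, Formulation variationnelle espace-temps pour le calcul par potentiel retardé de la diffraction d'une onde acoustique (I), *Math. Methods Appl. Sci.* 8 (1986).
4. A. Cohen, G. Migliorati, Optimal weighted least-squares methods, *SMAI J. Comput. Math.* 3 (2017).
5. M. Costabel, Boundary integral operators on Lipschitz domains: elementary results, *SIAM J. Math. Anal.* 19 (1988).
6. M. Costabel, M. Dauge, Un résultat de densité pour les équations de Maxwell régularisées dans un domaine lipschitzien, *C. R. Acad. Sci. Paris Sér. I* 327 (1998).
7. W. Dahmen, Convergence of adaptive least squares finite element methods, arXiv:2611.10278.
8. A. Das, D. Kempe, Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection, arXiv:1102.3975.
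9. P. Davies, D. Duncan, Stability and convergence of collocation schemes for retarded potential integral equations, *SIAM J. Numer. Anal.* 42 (2004).
10. R. DeVore, V. Temlyakov, Some remarks on greedy algorithms, *Adv. Comput. Math.* 5 (1996).
11. T. Dupont, R. Scott, Polynomial approximation of functions in Sobolev spaces, *Math. Comp.* 34 (1980).
12. H. Gimperlein, C. Özdemir, D. Stark, E. P. Stephan, A residual a posteriori error estimate for the time-domain boundary element method, arXiv:2008.04297.
13. D. Hoonhout, R. Löscher, O. Steinbach, C. Urzúa-Torres, Stable least-squares space-time boundary element methods for the wave equation, arXiv:2312.12547.
14. D. Hoonhout, R. Löscher, C. Urzúa-Torres, Stability analysis of boundary element methods for the wave equation: the weakly singular operator in 1d, arXiv:2610.29795.
15. P. Joly, J. Rodríguez, Mathematical aspects of variational boundary integral equations for time dependent wave propagation, *J. Integral Equations Appl.* 29 (2017).
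16. D. Krieg, M. Ullrich, Function values are enough for $L_2$-approximation, *Found. Comput. Math.* 21 (2021).
17. I. Lasiecka, J.-L. Lions, R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, *J. Math. Pures Appl.* 65 (1986).
18. C. Lubich, On the multistep time discretization of linear initial-boundary value problems and their boundary integral equations, *Numer. Math.* 67 (1994).
19. G. Maierhofer, D. Huybrechs, Convergence analysis of oversampled collocation boundary element methods in 2D, arXiv:2103.17212.
20. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
21. D. Pölz, M. Schanz, On the space-time discretization of variational retarded potential boundary integral equations, arXiv:2103.16841.
22. C.-H. Rhee, P. Glynn, Unbiased estimation with square root convergence for SDE models, *Oper. Res.* 63 (2015).
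23. S. Shalev-Shwartz, N. Srebro, T. Zhang, Trading accuracy for sparsity in optimization problems with sparsity constraints, *SIAM J. Optim.* 20 (2010).
24. E. A. Spence, Wavenumber-explicit bounds in time-harmonic acoustic scattering, *SIAM J. Math. Anal.* 46 (2014).
25. O. Steinbach, C. Urzúa-Torres, A new approach to space-time boundary integral equations for the wave equation, arXiv:2105.06800.
26. O. Steinbach, C. Urzúa-Torres, M. Zank, Towards coercive boundary element methods for the wave equation, arXiv:2106.01646.
27. J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
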